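\documentclass[11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\suc}{\mathrm{S}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\greedy}{\mathrm{greedy}}
\newcommand{\quantum}{\mathrm{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Rounding the Meta-Converse One Codeword at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much more reliably can messages be sent through a noisy channel if the two
parties share a non-signaling box? Barman and Fawzi determined the worst-case
answer. By two separate arguments, they showed that a greedy code and a random
code both meet their bound. We look instead at the average effect of adding a
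single codeword to an arbitrary code, and obtain the following:
\begin{enumerate}
\item The whole theorem, for the greedy code and the random code at once,
follows from summing one inequality: the larger of two numbers is at least any
weighted average of them.
\item The same step can be carried out for quantum channels. It shows that
entanglement achieves at least half of the non-signaling success probability,
in every dimension.
\end{enumerate}
\end{abstract}

\section{Introduction}

The basic measure of a code for a noisy channel $W$ is the probability that the
receiver identifies the message correctly. Shannon's theory~\cite{Sha48}
describes this probability when the channel is used many times. For a single
use, the best success probability $\suc(W,\ell)$ with $\ell$ messages is the
value of a combinatorial optimization problem, and one usually has to settle for
bounds. The standard upper bound is the meta-converse of Polyanskiy, Poor and
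Verd\'u~\cite{PPV10}. Matthews~\cite{Mat12} identified it with a linear program,
whose value $\suc^{\NS}(W,k)$ is the best success probability for $k$ messages
when the parties share a non-signaling box.

Barman and Fawzi~\cite{BF18} proved that ordinary codes always come close to
this bound:
\begin{align}
\label{eq:intro}
\suc(W,\ell) \geq \frac{k}{\ell}\left(1-\left(1-\frac1k\right)^{\ell}\right)
\suc^{\NS}(W,k) \ .
\end{align}
Their theorem says further that the greedy code achieves~\eqref{eq:intro}, and
that a random code drawn from the solution of the linear program achieves it in
expectation. Each of these two statements has its own proof in~\cite{BF18}.

This note makes two contributions.
\begin{itemize}
\item We prove the full theorem (Theorem~\ref{thm:main}) by a single argument of
about ten lines. It needs no auxiliary optimization problem, sorting, concavity
estimate or randomized decoder, and it quotes no earlier result. Treating greedy
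and random choices together is an idea of Young~\cite{You95}, whose analysis of
the $k$-median problem~\cite{You00,You25} is the closest precursor of ours. In
the coding literature, the shortest argument we know is the sequential decoder
of Oufkir and Berta~\cite{OB25}, which covers the random code but not the greedy
one. A detailed comparison follows the statement of the theorem.

\item For a quantum channel, we show that entanglement-assisted codes with
$\ell$ messages reach a fraction $k/(k+\ell-1)$ of the non-signaling success
probability for $k$ messages (Theorem~\ref{thm:quantum}). For quantum outputs,
the multiplicative guarantees of~\cite{FSS19,OB25} deteriorate with the
dimension, and we are not aware of an earlier one that does not. This result
plays no role in the proof of Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:codes} defines codes and the greedy algorithm.
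Section~\ref{sec:ns} states the theorem of Barman and Fawzi. Its proof is
Section~\ref{sec:proof}, and the quantum extension is
Section~\ref{sec:quantum}.

\section{Channel coding as a choice of codewords}
\label{sec:codes}

Let $X$ and $Y$ be finite alphabets, and let $W(y|x)$ be the probability that
the channel outputs $y \in Y$ on input $x \in X$. We write $\suc(W,\ell)$ for
the largest probability, over all encoders and decoders, of recovering a uniform
message from $\{1,\dots,\ell\}$ with one use of $W$. For $S \subseteq X$, put
\begin{align*}
f_W(S) = \sum_{y \in Y} \max_{x \in S} W(y|x) \ ,
\end{align*}
where a maximum over the empty set is $0$. Take any codewords
$x_1,\dots,x_\ell$, not necessarily distinct. If message $i$ is sent as $x_i$,
and $y$ is decoded to an index $i$ maximizing $W(y|x_i)$, then the success
probability is $\frac1\ell\sum_y \max_i W(y|x_i)$. Hence
\begin{align}
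\label{eq:ml}
\suc(W,\ell) \geq \frac{1}{\ell} f_W(\{x_1,\dots,x_\ell\}) \ .
\end{align}

We build codes in steps, with $S_0=\emptyset$ and
$S_{j+1}=S_j\cup\{x_{j+1}\}$. The \emph{greedy code} takes for $x_{j+1}$ any
$x\in X$ that maximizes $f_W(S_j\cup\{x\})$. Its success probability
$\frac1\ell f_W(S_\ell)$ is denoted by $\suc^{\greedy}(W,\ell)$.

\section{Comparison with non-signaling codes}
\label{sec:ns}

For $1 \leq k \leq |X|$, the non-signaling success probability is the value of
the following linear program, which we take as its definition:
\begin{align}
\label{eq:lp}
\begin{aligned}
\suc^{\NS}(W,k) = \; & \underset{p,\,r}{\text{maximize}}
&& \frac1k \sum_{x,y} W(y|x)\, r_{x,y} \\
& \text{subject to}
&& \sum_x p_x = k \ , \\
&&& \sum_x r_{x,y} \leq 1 \quad \forall y \in Y \ , \\
&&& 0 \leq r_{x,y} \leq p_x \leq 1 \quad \forall (x,y) \in X \times Y \ .
\end{aligned}
\end{align}
Fix any optimal solution $(p,r)$. The \emph{random code} draws
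$x_1,x_2,\dots$ independently from the distribution $\{p_x/k\}_{x \in X}$.

\begin{theorem}[{Barman and Fawzi~\cite[Theorem 3.1]{BF18}}]
\label{thm:main}
Let $W$ be a channel, let $k \in \{1,\dots,|X|\}$ and let $\ell\geq1$ be an
integer. Each of the three quantities
\begin{align*}
\suc(W,\ell) \ , \qquad \suc^{\greedy}(W,\ell) \ , \qquad
\E\left\{\frac1\ell f_W(S_\ell)\right\} \text{ for the random code}
\end{align*}
is at least
\begin{align*}
\frac{k}{\ell}\left(1-\left(1-\frac1k\right)^{\ell}\right)\suc^{\NS}(W,k) \ .
\end{align*}
\end{theorem}

\paragraph{Comments on the proof}
Everything follows from Lemma~\ref{lem:step}, which bounds the average value of
a code after one more codeword is added. The recurrence that results is the
familiar one from the analysis of greedy algorithms~\cite{CFN77,NWF78}. Applying
such a recurrence to a random set also has precedents, in~\cite{You95} and
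in~\cite{CCPV07}. Three earlier treatments are especially close.

\emph{Barman and Fawzi.} For the greedy code, they extend $f_W$ to fractional
vectors through a second linear program and modify $p$ on the current code. They
then split the inputs according to membership in the code, and the outputs
according to the sign of the gain. An inequality equivalent to
Lemma~\ref{lem:step} occurs along the way, but its average is at once replaced
by a maximum. For the random code they start again: they sort the inputs for
each output, sum by parts, and use the concavity of $z\mapsto1-(1-z/k)^\ell$.
Below, the first argument is replaced by one pointwise inequality, and the
second is not needed.

\emph{Oufkir and Berta.} On a classical channel, the decoder
of~\cite[Proposition 3]{OB25} scans the random codewords and accepts $x$ with
probability $r_{x,y}/p_x$. One then computes the law of the first acceptance.
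This gives the bound for the random code, and a further argument is required for
the greedy code.

\emph{Young.} For the $k$-median problem, Young draws a center from the
fractional solution and moves each customer to it with, in our notation,
probability $r_{x,y}/p_x$. Conditioning on whether the customer moved gives a
one-step bound on the cost; see~\cite[Section 6]{You00}
and~\cite[Lemma 2.2]{You25}. Those papers do not treat channels, but
Lemma~\ref{lem:step} is the counterpart of that bound for maximization, and the
mechanism should be credited to him. Our simplification of this step is a modest
one. We keep $r_{x,y}$ and $p_x-r_{x,y}$ as weights, which removes the random
reassignment, the conditioning, the division by $p_x$, and the normalization
$\sum_x r_{x,y}=1$.

\paragraph{Comments on the ratio}
The ratio in Theorem~\ref{thm:main} is at least $\frac k\ell(1-e^{-\ell/k})$,
which equals $1-e^{-1}$ when $\ell=k$. The examples
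in~\cite[Section 3.3]{BF18} show that the ratio in the theorem is optimal for
every $k$ and $\ell$.

\subsection{Proof of Theorem~\ref{thm:main} via one more codeword}
\label{sec:proof}

\begin{lemma}
\label{lem:step}
For every $S \subseteq X$,
\begin{align}
\label{eq:step}
\sum_{x} \frac{p_x}{k}\, f_W(S\cup\{x\}) \geq
\suc^{\NS}(W,k) + \left(1-\frac1k\right) f_W(S) \ .
\end{align}
\end{lemma}

\begin{proof}
Let $m_y=\max_{x'\in S}W(y|x') \geq 0$. Since $0\leq r_{x,y}\leq p_x$,
\begin{align}
\label{eq:key}
p_x \max\{W(y|x),\, m_y\} \;\geq\; r_{x,y}\,W(y|x) + (p_x-r_{x,y})\, m_y \ .
\end{align}
Sum over $x$ and $y$. The left side gives $\sum_x p_x f_W(S\cup\{x\})$. On the
right, the first term gives $k\,\suc^{\NS}(W,k)$, and the second gives at least
$(k-1)f_W(S)$ because $\sum_x(p_x-r_{x,y})\geq k-1$. Now divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=S_j$ in~\eqref{eq:step}. For the random code, the left side is the
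expectation of $f_W(S_{j+1})$ given $S_j$. For the greedy code, it is at most
$f_W(S_{j+1})$. So for either code, the numbers $a_j=\E\{f_W(S_j)\}$ satisfy
$a_0=0$ and
\begin{align}
\label{eq:rec}
a_{j+1}\geq \suc^{\NS}(W,k)+\left(1-\frac1k\right)a_j \ .
\end{align}
Therefore
\begin{align*}
a_\ell \geq \sum_{j=0}^{\ell-1}\left(1-\frac1k\right)^{j}\suc^{\NS}(W,k)
= k\left(1-\left(1-\frac1k\right)^{\ell}\right)\suc^{\NS}(W,k) \ .
\end{align*}
Dividing by $\ell$ gives the bound for both codes, and~\eqref{eq:ml} gives it
for $\suc(W,\ell)$.
\end{proof}

Starting the recurrence~\eqref{eq:rec} from $a_1=1$ instead yields
\begin{align*}
\frac{a_k}{k}-\frac1k \geq \left(1-\left(1-\frac1k\right)^{k-1}\right)
\left(\suc^{\NS}(W,k)-\frac1k\right) \ .
\end{align*}
This is the centered inequality of~\cite{BF18}, here obtained for the random
code as well as the greedy one.

\subsection{Extension of Theorem~\ref{thm:main} to quantum channels}
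\label{sec:quantum}

Inequality~\eqref{eq:step} says that a new message contributes $\suc^{\NS}$,
while the old messages keep a fraction $1-1/k$ of their value. A statement of
this kind involves only one test, so it can be proved even when the tests for
different messages do not commute.

Let $\cN$ be a channel between finite-dimensional quantum systems $A$ and $B$.
Let $R$ be a copy of $A$, let $|w\rangle=\sum_a|a\rangle_R|a\rangle_A$, and let
$J=(\mathrm{id}\otimes\cN)(|w\rangle\langle w|)$. In an entanglement-assisted
code with $j$ messages, message $i$ leaves the receiver with a state $\sigma_i$
on $BE$, where $E$ is the receiver's share of the entanglement. The receiver
then applies a measurement $\{D_i\}_{i=1}^j$. Call
$F=\sum_i\tr[D_i\sigma_i]$ the \emph{value} of the code, and let
$\suc^{\quantum}(\cN,j)$ be the supremum of $F/j$. The non-signaling success
probability is given by the following program (see~\cite[Section 1.2]{OB25}),
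which we again take as the definition:
\begin{align}
\label{eq:sdp}
\suc^{\NS}(\cN,k)=\max\left\{\frac1k\tr[\Lambda J] \;:\;
\rho \text{ a state on } R,\quad 0\leq\Lambda\leq k\,\rho\otimes I_B,\quad
\tr_R\Lambda=I_B\right\} .
\end{align}

\begin{theorem}
\label{thm:quantum}
For every quantum channel $\cN$ and all integers $k,\ell\geq1$,
\begin{align*}
\suc^{\quantum}(\cN,\ell)\geq\frac{k}{k+\ell-1}\,\suc^{\NS}(\cN,k) \ .
\end{align*}
\end{theorem}

The encoder is position-based coding~\cite{AJW19}, and the test $O$ below is the
one used in~\cite{OB25}. Bounding a sequential decoder through its averaged
measurement operator is in the spirit of~\cite{GLM12}. The point here is to use
the Kraus operator $I-sO$, whose average is a multiple of the identity.

\begin{proof}
Let $(\rho,\Lambda)$ be optimal in~\eqref{eq:sdp}, with value $v$. Identity
factors are omitted, and inverses are taken on the support. Put
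$|\phi\rangle=\rho^{1/2}|w\rangle$ and $O=\frac1k\rho^{-1/2}\Lambda\rho^{-1/2}$.
The state $\phi$ has marginal $\rho$ on $R$, and sending its $A$ part through
$\cN$ produces $\omega=\rho^{1/2}J\rho^{1/2}$. The constraints
of~\eqref{eq:sdp} give
\begin{align}
\label{eq:test}
0\leq O\leq I \ , \qquad \tr[O\omega]=v \ , \qquad \tr_R[O\rho]=\frac1k I_B \ .
\end{align}

We show by induction that some code with $j$ messages has value at least
$\frac{jk}{k+j-1}v$. For $j=1$ the value is $1\geq v$. Given such a code with
value $F$, let the parties share a fresh copy of $\phi$. The old messages are
encoded as before, and message $j+1$ is encoded by sending the $A$ part of
$\phi$. With $s=\frac{k}{k+j}$ and $K=I-sO$, the receiver measures $RBE$ using
the operators
\begin{align*}
KD_1K,\ \dots,\ KD_jK,\ I-K^2 \ .
\end{align*}
These sum to $I$ and are positive, since $I-K^2=2sO-s^2O^2\geq s(2-s)O$. The
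same inequality shows that the new message is decoded with probability at least
$s(2-s)v$.

For an old message $i$, the receiver holds $\rho\otimes\sigma_i$. Write
$K=(1-\frac sk)I-s\Delta$ with $\Delta=O-\frac1kI$. By~\eqref{eq:test} we have
$\tr_R[\Delta\rho]=0$. As $D_i$ does not act on $R$, the terms linear in
$\Delta$ vanish, and
\begin{align*}
\tr[KD_iK(\rho\otimes\sigma_i)]
=\left(1-\frac sk\right)^2\tr[D_i\sigma_i]
+s^2\tr[\Delta D_i\Delta(\rho\otimes\sigma_i)]
\geq\left(1-\frac sk\right)^2\tr[D_i\sigma_i] \ .
\end{align*}
The value of the new code is therefore at least
\begin{align*}
\left(1-\frac sk\right)^2F+s(2-s)v
\geq\frac{jk(k+j-1)+k(k+2j)}{(k+j)^2}\,v=\frac{(j+1)k}{k+j}\,v \ .
\end{align*}
This completes the induction. Take $j=\ell$ and divide by $\ell$.
\end{proof}

\section{Discussion}

The theorem of Barman and Fawzi is inequality~\eqref{eq:key}, summed over inputs
and outputs and applied once for each codeword. The argument applies to any rule
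whose next codeword is, in expectation, at least as good as a sample from $p/k$.
Greedy choice and random choice are two such rules. For quantum outputs, the
decoder also disturbs the old messages, and our bound at $\ell=k$ drops from
$1-e^{-1}$ to $1/2$. We do not know whether this loss is necessary.

\end{document}
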